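\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Cy}[Tm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rk}[Tm]{Remark}
\newtheorem{Ee}[Tm]{Example}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clv}{\mathcal{V}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\D}{\Delta}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\title{Structured operators related to generalised canonical systems:
existence of triangular factorisation and explicit non-factorisable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a positive integer power of the integration operator in $L_2^p(0,r)$. We prove that every bounded and boundedly invertible positive operator $S$, for which $AS-SA^*$ has finite rank, admits triangular factorisation. This covers matrix Wiener--Hopf operators and the operators corresponding to matrix string equations. It allows one to construct a canonical system from $S$ without smoothness assumptions. We also give explicit positive operators without triangular factorisation, and so an elementary proof of Larson's non-factorisation theorem. The examples show that finite rank cannot be replaced by any Schatten class.
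\end{abstract}

\section{Introduction}

A generalised canonical system is a system
\begin{equation}\label{sys}
w'(x,\la)=\I\la jH(x)w(x,\la),\quad H(x)\ge0,\quad
j=\begin{bmatrix}I_{m_1}&0\\0&-I_{m_2}\end{bmatrix},
\end{equation}
of size $m=m_1+m_2$. In the method of operator identities \cite{SaSaR,SaL2}, such a system on $[0,r]$ is encoded by a positive operator $S$ in $L_2^p(0,r)$ satisfying
\begin{equation}\label{id}
AS-SA^*=\I\Pi j\Pi^*,\qquad A=\cla^n,\qquad \cla=\I\int_0^x\cdot\,dt,
\end{equation}
where $\Pi$ maps $\mathbb C^m$ into $L_2^p(0,r)$. We call these operators $S$ \emph{structured}. The case $n=1$ corresponds to Dirac type systems and contains the operators with difference kernels. The case $n=2$ corresponds to matrix string equations. It was studied by A.~Sakhnovich in \cite{ALS21}, where $\Pi$ is read off from the high energy asymptotics of the Weyl functions.

Let $P_x$ be the orthoprojector onto $L_2^p(0,x)$, and let $S_x$ be the compression of $S$ to this subspace. The Hamiltonian is recovered by the formula
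\begin{equation}\label{rec}
H(x)=\frac{d}{dx}\big(\Pi^*S_x^{-1}P_x\Pi\big),
\end{equation}
which rests on the \emph{triangular factorisation}
\begin{equation}\label{fac}
S=E^{-1}(E^*)^{-1},\qquad P_xE^{\pm1}=P_xE^{\pm1}P_x\quad(0<x<r),
\end{equation}
with bounded $E$ and $E^{-1}$. In \cite{ALS21,ALSinv}, a Hamiltonian $H=\beta^*\beta$ with $\beta\in W^{2,2}$ is given, and $E$ is constructed from $\beta$. In the existence part of an inverse problem only $S$ and $\Pi$ are given. It is then unclear whether $E$ exists, and even whether the function differentiated in \eqref{rec} is absolutely continuous.

The factorisation problem has a long history. Gohberg and Krein \cite[Ch.~IV]{GK2} obtained \eqref{fac} when $S-I$ belongs to the Matsaev ideal. Larson \cite{Lar}, using Andersen's theorem \cite{And}, proved that non-factorisable positive invertible operators exist. He also solved Ringrose's problem by showing that a similarity may change the multiplicity of a continuous chain (see also \cite{Dav}). These proofs do not exhibit the operators. L.A.~Sakhnovich raised the problem of constructing a concrete example, and asked whether operators with difference kernels are always factorisable. Bessonov \cite{B1,B2} answered the latter question affirmatively for scalar Wiener--Hopf operators, using $2\times2$ canonical systems and Muckenhoupt weights. His theorem also applies to the sine kernel operator proposed as a non-factorisable example in \cite{SaL12}.

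Our main result is Theorem \ref{main}: \emph{for all $n$ and $p$, every bounded and boundedly invertible positive operator $S$ with $\rank(\cla^nS-S(\cla^*)^n)<\infty$ admits factorisation \eqref{fac}}. Bessonov's theorem corresponds to the case $n=p=1$ with a difference kernel. As a consequence, \eqref{rec} always produces a canonical system (Theorem \ref{inverse}).

The second result is an explicit counterexample (Theorem \ref{haar}): \emph{the operator in $L_2(0,1)$ which multiplies the Haar functions of generation $k$ by $2+(-1)^k$ is not factorisable}. The same operator gives an explicit similarity which changes multiplicity. Variants of this example show that finite rank in the main theorem cannot be replaced by a Schatten class, and that $\cla^2$ cannot be replaced by the operator of an arbitrary string (Theorem \ref{sharp}). To our knowledge, neither the main theorem for $p>1$ or $n>1$ nor an explicit example was available before.

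\begin{Rk}
The determinant estimated in Lemma \ref{upper} plays the role of the entropy function of Bessonov and Denisov \cite{BD}. Here it is defined directly in operator terms, and de Branges theory is not used. The martingale argument in Theorem \ref{haar} is that of Kakutani \cite{Kak}.
\end{Rk}

Section \ref{Prel} contains preliminaries. High energy estimates are derived in Section \ref{High}, and the factorisation is proved in Section \ref{Fact}. Applications are given in Section \ref{Appl} and counterexamples in Section \ref{Non}. A trace norm inequality is proved in the appendix.

{\it Notations.} We write $S\gg0$ if $S$ is bounded and $S\ge\varepsilon I$ for some $\varepsilon>0$. Operators $E$ with $P_xE=P_xEP_x$ for all $x$ are called triangular. We put $[R,S]=RS-SR$ and
\[
s_k(R)=\inf\{\|R-F\|:\ \rank F<k\}.
\]
The trace norm is denoted by $\|\cdot\|_1$, and $R_\pm\ge0$ are the positive and negative parts of $R=R^*$. Finally, $\clv=\int_0^x\cdot\,dt$, so that $\cla=\I\clv$. Standard properties of $s_k$ and of operator determinants may be found in \cite{GK1,Sim}.

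\section{Preliminaries}\label{Prel}

{\bf 1.} Let $S\gg0$ act in $L_2^p(0,r)$, where $r\le\infty$. The \emph{chain of $S$} is the family of orthoprojectors $Q_x$ onto the subspaces $S^{1/2}L_2^p(0,x)$. We have
\begin{equation}\label{Q}
Q_x=S^{1/2}S_x^{-1}P_xS^{1/2},\qquad \ker Q_x=S^{-1/2}L_2^p(x,r).
\end{equation}
This family increases from $0$ to $I$ and is strongly continuous. Thus $dQ_x$ is a spectral measure without atoms. The following criterion is standard.

\begin{La}\label{crit}
The operator $S$ admits factorisation \eqref{fac} if and only if $dQ_x$ is equivalent to the Lebesgue measure and has multiplicity $p$ almost everywhere. In this case $S_x^{-1}P_x=E^*P_xE$.
\end{La}
\begin{proof}
The condition means that $OQ_x=P_xO$ for some unitary $O$ and all $x$. If it holds, then $E=OS^{-1/2}$ maps each $L_2^p(x,r)$ onto itself, and $E^*E=S^{-1}$. Conversely, if \eqref{fac} holds, then $O=ES^{1/2}$ is unitary and maps $\ker Q_x$ onto $\ker P_x$. The last assertion follows from \eqref{Q}.
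\end{proof}

{\bf 2.} Given a chain $Q_x$ and an interval $\D=(a,b)$, put $Q_\D=Q_b-Q_a$. The compression of an operator $R$ to $\im Q_\D$ is denoted by $R_\D$. For $Z\gg0$, the Schur complement $Z^\D$ is defined by
\begin{equation}\label{schur}
(Z^\D f,f)=\min_{g\in\im Q_a}\big(Z(f+g),f+g\big)\qquad(f\in\im Q_\D).
\end{equation}
Its inverse is the compression of $(Z_{(0,b)})^{-1}$ to $\im Q_\D$. Hence
\begin{equation}\label{schur2}
Z^\D\le Z_\D,\qquad (Z^\D)^{-1}\le (Z^{-1})_\D .
\end{equation}
If $Z-I$ is of trace class, block elimination gives $\det Z=\prod\det Z^\D$ for every finite partition of $(0,r)$ into intervals $\D$.

{\bf 3.} The operator $\clv$ in $L_2(0,\ell)$ satisfies $\clv+\clv^*\ge0$. For $\s>0$ we therefore have $\|(I+\s\clv)^{-1}\|\le1$. A direct calculation gives
\begin{equation}\label{res}
(I-\s\clv)^{-1}=(I+\s\clv^*)^{-1}+\s\E^{\s x}\int_0^\ell\E^{-\s t}\cdot\,dt .
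\end{equation}
The first term on the right is a contraction. The second has rank one and norm $\sinh(\s\ell)$.

\section{High energy estimates}\label{High}

{\bf 1.} Let $r<\infty$ and put $Y=(\cla+\cla^*)/2$. The operator $\cla-Y$ has rank $p$. The operator $Y$ is injective, since $(Yf)'=\I f$. We use the structure of $S$ only through the condition
\begin{equation}\label{H}
\sup_{\s\ge1}\big\|[S,(I+\I\s|Y|)^{-1}]\big\|_1<\infty .
\end{equation}

\begin{La}\label{comm}
If $S$ is bounded and $\cla^nS-S(\cla^*)^n$ has finite rank, then \eqref{H} holds.
\end{La}
\begin{proof}
The commutator $[S,Y^n]$ has finite rank. Hence $[S,Y^{2n}]$ has a finite rank $\varrho$. The function
\[
h(z)=\frac1{1+\I z^{1/2n}}-\frac1{1+z}
\]
is analytic for $\Re z>0$. It is bounded by $C\min\{|z|,|z|^{-1}\}^{1/2n}$ for $\Re z\ge0$. With $Y_\s=(\s Y)^{2n}\ge0$, the Cauchy formula yields
\[
(I+\I\s|Y|)^{-1}=(I+Y_\s)^{-1}+\frac1{2\pi}\int_{-\infty}^\infty h(\I y)(Y_\s-\I yI)^{-1}dy .
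\]
The commutator of $S$ with any resolvent of $Y_\s$ has rank at most $\varrho$. So the trace norm in \eqref{H} does not exceed
\[
2\varrho\|S\|\Big(1+\frac1{2\pi}\int_{-\infty}^\infty|h(\I y)|\frac{dy}{|y|}\Big)<\infty .\qedhere
\]
\end{proof}

{\bf 2.} In the rest of this section, $S\gg0$ satisfies \eqref{H}. For even $n$, a structured operator may contain a Hankel part, and \eqref{H} may fail if $|Y|$ is replaced by $Y$. For this reason we double the space. Let $\Theta=\operatorname{sgn}Y$, and introduce the following operators in $L_2^{2p}(0,r)$:
\[
\wh S=\begin{bmatrix}S&0\\0&\Theta S\Theta\end{bmatrix},\quad
B=\begin{bmatrix}0&\clv\\\clv&0\end{bmatrix},\quad
B_0=\frac{B-B^*}2=-\I\begin{bmatrix}0&Y\\Y&0\end{bmatrix}.
\]
Note that $\rank(B-B_0)=2p$. Conjugation by $I\oplus\Theta$ turns $\wh S$ into $S\oplus S$ and replaces $Y$ by $|Y|$ in $B_0$. A constant unitary matrix then diagonalises $B_0$. Thus \eqref{H} gives
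\begin{equation}\label{H2}
\sup_{\s\ge1}\big\|[\wh S,(I+\s B_0)^{-1}]\big\|_1<\infty .
\end{equation}
In particular, $[\wh S,B_0]$ is of trace class. Put
\[
T=\wh S^{-1/2},\qquad K=TBT^{-1},\qquad X=K+K^*=T(B\wh S+\wh SB^*)T .
\]
Then $K$ is a quasinilpotent Hilbert--Schmidt operator with $\ker K^*=\{0\}$, and $X$ is of trace class.

In this section and the next one, $Q_x$ is the chain of $\wh S$. It is the direct sum of the chains of $S$ and $\Theta S\Theta$, and $Q_xK=Q_xKQ_x$. The operators $K$ and $X$ are block off-diagonal. Hence each $X_\D$ is unitarily equivalent to $-X_\D$, and $\tr X=0$.

For $\D=(a,b)$, the operator $T$ induces an isomorphism of the quotient $L_2^{2p}(a,r)/L_2^{2p}(b,r)$ onto $\ker Q_a/\ker Q_b$. Therefore $K_\D$ is similar to the operator $B$ taken on the interval $\D$. The condition number of this similarity is at most $\varkappa=\|T\|\,\|T^{-1}\|$. Since $B$ is unitarily equivalent to $\clv\oplus(-\clv)$, formula \eqref{res} shows that the numbers $s_k=s_k\big((I+\s K_\D)^{-1}\big)$, $\s>0$, satisfy
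\begin{equation}\label{sv}
\frac{\sinh(\s|\D|)-1}{\varkappa}\le s_p\le s_1\le\varkappa\big(\sinh(\s|\D|)+1\big),\qquad s_{p+1}\le\varkappa .
\end{equation}
By Lemma \ref{type} of the appendix, the first of these inequalities implies $\tr(X_\D)_-\ge p|\D|$. Consequently,
\begin{equation}\label{low}
\|X_\D\|_1\ge2p|\D|\qquad\text{for every interval }\D .
\end{equation}

{\bf 3.} The next estimate matches \eqref{low} up to a bounded term.

\begin{La}\label{upper}
For each $\s\ge1$ there is an operator $Z=Z(\s)$ such that $Z-I$ is of trace class and
\begin{equation}\label{Z}
Z\ge(I\pm\s K)(I\pm\s K)^*\ \text{ for both signs},\qquad \log\det Z\le2pr\s+C,
\end{equation}
where $C$ does not depend on $\s$.
\end{La}
\begin{proof}
Put $G=I+\s K$ and $U=G^{-1}(I-\s K)=2G^{-1}-I$. The operator $UU^*-I=-2\s G^{-1}X(G^*)^{-1}$ is of trace class. Set
\[
Z=G\big(I+(UU^*-I)_+\big)G^* .
\]
Then $Z\ge GG^*$ and $Z\ge GUU^*G^*$, which are the first two inequalities in \eqref{Z}. Since $K$ is quasinilpotent, the regularised determinant $\det_2G$ equals $1$. Hence $\det GG^*=|\det_2G|^2\E^{\s\tr X}=1$, and
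\[
\log\det Z=2\sum_{k\ge1}\log^+s_k(U).
\]
By \eqref{sv}, the first $2p$ terms contribute at most $2pr\s+C$.

To estimate the other terms, consider the unitary operator $O=2(I+\s B_0)^{-1}-I$ and put $U_0=TOT^{-1}$. We have $\rank(U-U_0)\le2p$, and so $s_{k+2p}(U)\le s_k(U_0)$. Moreover, $U_0U_0^*-I=T[O,\wh S]O^*T$. Therefore
\[
2\sum_{k\ge1}\log^+s_k(U_0)\le\|U_0U_0^*-I\|_1,
\]
and the right-hand side is bounded in $\s$ by \eqref{H2}.
\end{proof}

Averaging the first two inequalities in \eqref{Z}, we obtain
\begin{equation}\label{ZI}
Z\ge I+\s^2KK^* .
\end{equation}

\section{Factorisation of the structured operators}\label{Fact}

We keep the notations of Section \ref{High} and estimate $\det Z$ from below.

\begin{La}\label{lower}
Let $\Omega_+$, $\Omega_-$, $\Omega_0$ be orthoprojectors which commute with all $Q_x$ and whose sum is $I$. Then
\begin{equation}\label{key}
\log\det Z\ge\s\tr\big((\Omega_+-\Omega_-)X\big)+\tr\big(\Omega_0(I-Z^{-1})\big).
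\end{equation}
\end{La}
\begin{proof}
Let $\D=(a,b)$, $f\in\im Q_\D$ and $g\in\im Q_a$. Since $Q_\D K^*g=0$,
\[
\big(Z(f+g),f+g\big)\ge\|(I\pm\s K^*)(f+g)\|^2\ge\|(I\pm\s K_\D^*)f\|^2 .
\]
By \eqref{schur}, this gives $Z^\D-I\ge\pm\s X_\D$. By \eqref{schur2}, we also have
\[
Z^\D-I\ge I-(Z^\D)^{-1}\ge(I-Z^{-1})_\D .
\]
Compress these three inequalities by $\Omega_+$, $\Omega_-$ and $\Omega_0$, respectively, take traces, and sum over a partition of $(0,r)$. We find that $\sum\tr(Z^\D-I)$ is not less than the right-hand side of \eqref{key}.

On the other hand, $0\le Z^\D-I\le(Z-I)_\D$. As $Z-I$ is compact and the chain is continuous, $\varepsilon=\max\|(Z-I)_\D\|$ tends to zero with the mesh of the partition. It remains to note that
\[
\sum\tr(Z^\D-I)\le(1+\varepsilon)\sum\log\det Z^\D=(1+\varepsilon)\log\det Z .\qedhere
\]
\end{proof}

\begin{Tm}\label{general}
Let $r<\infty$, and let an operator $S\gg0$ in $L_2^p(0,r)$ satisfy \eqref{H}. Then $S$ admits factorisation \eqref{fac}.
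\end{Tm}
\begin{proof}
Step 1. By the spectral theorem, we identify $L_2^{2p}(0,r)$ with a direct integral $\int^\oplus\clh_x\,d\nu(x)$, in which $Q_x$ is multiplication by the indicator of $(0,x)$. Here $\nu$ is a finite measure without atoms, and $\clh_x=\clh_x^1\oplus\clh_x^2\ne\{0\}$. The two summands correspond to the chains of $S$ and $\Theta S\Theta$. We regard all $\clh_x$ as subspaces of one separable Hilbert space $\mathcal G$. When convenient, operators are extended by zero to $L_2(\nu;\mathcal G)$.

Write $X=\sum_i\varepsilon_i(\cdot,\psi_i)\psi_i$, where $\varepsilon_i=\pm1$ and $\sum\|\psi_i\|^2<\infty$. Introduce the self-adjoint trace class operators
\[
\Lambda(x)=\sum_i\varepsilon_i\big(\cdot,\psi_i(x)\big)\psi_i(x)\quad\text{in }\clh_x .
\]
For every bounded decomposable operator $\Omega$ we have
\begin{equation}\label{diag}
\tr(\Omega X)=\int\tr\big(\Omega(x)\Lambda(x)\big)\,d\nu(x).
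\end{equation}
In particular, $\Lambda(x)$ is block off-diagonal, because $X$ is.

We claim that
\begin{equation}\label{low2}
\int_\D\|\Lambda(x)\|_1\,d\nu(x)\ge2p|\D|\qquad\text{for every interval }\D .
\end{equation}
Divide $\D$ into $2^k$ equal intervals $\D'$, and replace each $\psi_i$ by its $\nu$-averages over these intervals. We obtain approximations $X^{(k)}$ and $\Lambda^{(k)}$. They converge to $X_\D$ and $\Lambda$ in the trace norm and in $L_1(\D,\nu)$ with values in the trace class, respectively. As the new functions are constant on each $\D'$,
\[
\sum_{\D'}\|X^{(k)}_{\D'}\|_1=\int_\D\|\Lambda^{(k)}\|_1\,d\nu .
\]
Also, $\sum\|X_{\D'}-X^{(k)}_{\D'}\|_1\le\|X_\D-X^{(k)}\|_1\to0$. Now \eqref{low2} follows from \eqref{low} applied to the intervals $\D'$.

Step 2. Let $\Omega_+(x)$, $\Omega_-(x)$ and $\Omega_0(x)$ be the spectral projectors of $\Lambda(x)$ corresponding to $(0,\infty)$, $(-\infty,0)$ and $\{0\}$. Relations \eqref{Z}, \eqref{key} and \eqref{diag} give
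\[
\s\int_0^r\|\Lambda\|_1\,d\nu+\tr\big(\Omega_0(I-Z^{-1})\big)\le2pr\s+C\qquad(\s\ge1).
\]
The second term is nonnegative. Comparison with \eqref{low2} shows that
\begin{equation}\label{eq}
\|\Lambda(x)\|_1\,d\nu(x)=2p\,dx,\qquad \tr\big(\Omega_0(I-Z^{-1})\big)\le C .
\end{equation}
By \eqref{ZI} and the equality $\ker K^*=\{0\}$, the operators $Z^{-1}$ tend strongly to zero as $\s\to\infty$. Hence $\rank\Omega_0\le C$. On the finite-dimensional space $\im\Omega_0$, the projectors $Q_x$ change continuously from $0$ to $I$. This is possible only if $\Omega_0=0$.

Thus $\Lambda(x)$ is injective for $\nu$-almost all $x$. In particular $\|\Lambda(x)\|_1>0$, and \eqref{eq} shows that $\nu$ is equivalent to the Lebesgue measure. We may now assume that $d\nu=dx$ and $\|\Lambda(x)\|_1=2p$.

Step 3. It remains to find the multiplicity. The Hilbert--Schmidt operator $K$ satisfies $Q_xK=Q_xKQ_x$ and $K+K^*=X$. So its integral kernel equals $\sum\varepsilon_i(\cdot,\psi_i(t))\psi_i(x)$ for $t<x$ and vanishes for $t>x$.

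Let $x$ be a Lebesgue point, in the $L_2$ sense, of the vector function $\{\psi_i\}$. Rescale $\D=(x,x+\ell)$ to $(0,1)$. As $\ell\to0$, the operators $\ell^{-1}K_\D$ converge in the Hilbert--Schmidt norm to the quasinilpotent operator $\Lambda(x)\otimes\clv$. Apply \eqref{sv} with $\s/\ell$ in place of $\s$ and pass to the limit. For $R_\s=(I+\s\Lambda(x)\otimes\clv)^{-1}$ we obtain
\[
s_1(R_\s)\le\varkappa(\sinh\s+1),\qquad s_{p+1}(R_\s)\le\varkappa\qquad(\s>0).
\]
By \eqref{res}, each eigenvalue $-\mu<0$ of $\Lambda(x)$ gives a direct summand of $R_\s$ with norm at least $\sinh(\s\mu)-1$. Letting $\s\to\infty$, we see that $\Lambda(x)$ has at most $p$ negative eigenvalues, none of them less than $-1$.

The spectrum of the off-diagonal operator $\Lambda(x)$ is symmetric, and $\|\Lambda(x)\|_1=2p$. Hence $\Lambda(x)$ has exactly $2p$ nonzero eigenvalues, counting multiplicities. Since it is injective and interchanges $\clh_x^1$ and $\clh_x^2$, both spaces have dimension $p$. The theorem follows from Lemma \ref{crit}.
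\end{proof}

Lemma \ref{comm} and Theorem \ref{general} yield the main result.

\begin{Tm}\label{main}
Let $n,p\ge1$ and $r<\infty$. If an operator $S\gg0$ in $L_2^p(0,r)$ satisfies
\[
\rank\big(\cla^nS-S(\cla^*)^n\big)<\infty,
\]
then $S=E^{-1}(E^*)^{-1}$, where $E$ and $E^{-1}$ are bounded and triangular.
\end{Tm}

\section{Wiener--Hopf operators and the inverse problem}\label{Appl}

{\bf 1.} Let $\omega$ be a bounded measurable Hermitian $p\times p$ matrix function on the real axis, and let $\mathcal F$ be the Fourier transform. The Wiener--Hopf operator with symbol $\omega$ is the compression of $\mathcal F^{-1}\omega\mathcal F$ to $L_2^p(0,r)$, where $r\le\infty$.

\begin{Cy}
Every matrix Wiener--Hopf operator $S\gg0$, on an interval or on the semi-axis, admits factorisation \eqref{fac}.
\end{Cy}
\begin{proof}
Let $r<\infty$ and $\int_0^rf\,dx=0$. The function $F=\clv^*f$, extended by zero, satisfies $F'=-f$ on the whole axis. Passing to Fourier transforms, we get
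\[
\big((\clv S+S\clv^*)f,f\big)=-2\Re(SF',F)=0 .
\]
Thus the form of the self-adjoint operator $\clv S+S\clv^*$ vanishes on a subspace of codimension $p$. Its rank is at most $2p$, and Theorem \ref{main} applies.

Let $r=\infty$. The part of the chain of $S$ over any interval $(0,\ell)$ is unitarily equivalent to the chain of $S_\ell$. So the condition of Lemma \ref{crit} holds on the whole semi-axis.
\end{proof}

{\bf 2.} Let $W(x,\la)$ be the fundamental solution of \eqref{sys} with $W(0,\la)=I_m$. The Weyl functions on $[0,r]$ (see \cite{ALS21}) are $m_2\times m_1$ matrix functions $\phi$ which satisfy
\begin{equation}\label{weyl}
\begin{bmatrix}I_{m_1}&\phi(\la)^*\end{bmatrix}W(r,\la)^*jW(r,\la)
\begin{bmatrix}I_{m_1}\\\phi(\la)\end{bmatrix}\ge0\qquad(\Im\la>0).
\end{equation}
We identify $\Pi$ with a $p\times m$ matrix function with square integrable entries. In \cite[Theorem 5.1]{ALS21}, one passes from a smooth system to $S$ and to the amplitude $\Phi_1$. The next theorem goes in the opposite direction and needs no smoothness.

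\begin{Tm}\label{inverse}
Let $r<\infty$, and let $S\gg0$ and $\Pi$ satisfy \eqref{id}. Then $\Pi^*S_x^{-1}P_x\Pi$ is absolutely continuous. The Hamiltonian \eqref{rec} has the form $H=\beta^*\beta$, where $\beta=E\Pi\in L_2^{p\times m}(0,r)$. Moreover,
\begin{gather}
EAE^{-1}=\I\beta(x)j\int_0^x\beta(t)^*\cdot\,dt,\label{sim}\\
W(x,\la)=I_m+\I\la j\Pi^*S_x^{-1}P_x(I-\la A)^{-1}\Pi .\label{W}
\end{gather}
If $n\ge2$, then $\beta j\beta^*=0$ almost everywhere. If $n=2$, $p=m_2$ and $\Pi=\begin{bmatrix}\Phi_1&I_{m_2}\end{bmatrix}$, then all the Weyl functions of the system satisfy
\begin{equation}\label{as}
\phi(z^2)=\I z\int_0^r\E^{\I zt}\Phi_1(t)\,dt+o\big(z\E^{\I zr}\big)
\end{equation}
as $z\to\infty$ in any angle $\delta\le\arg z\le\pi/2-\delta$, $\delta>0$.
\end{Tm}
\begin{proof}
By Theorem \ref{main} and Lemma \ref{crit}, $\Pi^*S_x^{-1}P_x\Pi=\int_0^x\beta^*\beta\,dt$. The operator $\mathcal K=EAE^{-1}$ is a triangular Hilbert--Schmidt operator. By \eqref{id}, $\mathcal K-\mathcal K^*$ has the kernel $\I\beta(x)j\beta(t)^*$. This proves \eqref{sim}.

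The equation $W(x,\la)=I_m+\I\la j\int_0^x\beta^*\beta W\,dt$ now gives
\begin{equation}\label{bW}
\beta W=(I-\la\mathcal K)^{-1}\beta=E(I-\la A)^{-1}\Pi .
\end{equation}
Substituting \eqref{bW} back into the equation, we obtain \eqref{W}.

Let $n\ge2$, and let $\Omega$ be multiplication by a bounded Hermitian matrix function. Then $\Omega\mathcal K$ is a product of two triangular Hilbert--Schmidt operators, and so it has zero trace. Hence $\int\tr(\Omega\beta j\beta^*)\,dx=0$ for all such $\Omega$, that is, $\beta j\beta^*=0$.

For \eqref{as} we follow \cite[Section 5]{ALS21}. Since $(W^*jW)'=-2\Im\la\,W^*HW$, relations \eqref{weyl} and \eqref{bW} yield
\[
\big\|(I-\la A)^{-1}(\Phi_1+\phi(\la))\big\|\le C(\Im\la)^{-1/2}.
\]
Put $\la=z^2$ and integrate the function under the norm over $(0,r)$. In the given angle, we obtain
\[
\int_0^r\cos\big(z(r-t)\big)\Phi_1(t)\,dt+\frac{\sin zr}{z}\,\phi(z^2)=O(1/z).
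\]
Solving for $\phi$ and using $\int_0^r\E^{\I z(r-t)}\Phi_1(t)\,dt\to0$, we get \eqref{as}.
\end{proof}

\section{Non-factorisable operators}\label{Non}

{\bf 1.} In this section, $p=1$ and $r=1$. Let $\D_-$ and $\D_+$ be the left and right halves of a dyadic interval $\D\subseteq(0,1)$. Denote by $e_\D$ the indicator of $\D$ normalised in $L_2$, and by $h_\D=(e_{\D_-}-e_{\D_+})/\sqrt2$ the Haar function. Given positive numbers $w_*$ and $w_\D$, bounded and bounded away from zero, define $S\gg0$ by
\begin{equation}\label{S}
S1=w_*1,\qquad Sh_\D=w_\D h_\D .
\end{equation}
Let $Q_x$ be the chain of $S$. Introduce a measure $\mu$ by
\[
\mu(0,x)=(S_x^{-1}P_x1,1)=\|Q_xS^{-1/2}1\|^2 .
\]
Finally, define numbers $\theta_\D$ recursively by taking arithmetic and harmonic means:
\begin{equation}\label{theta}
\theta_{(0,1)}=w_*,\qquad \theta_{\D_-}=\frac{\theta_\D+w_\D}2,\qquad
\theta_{\D_+}=\frac{2\theta_\D w_\D}{\theta_\D+w_\D}.
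\end{equation}

\begin{La}\label{tree}
For every dyadic interval $\D$,
\begin{equation}\label{split}
\mu(\D_-)=\frac{\theta_\D}{\theta_\D+w_\D}\,\mu(\D),\qquad
\mu(\D_+)=\frac{w_\D}{\theta_\D+w_\D}\,\mu(\D).
\end{equation}
The spectral measure $dQ_x$ has multiplicity one and is equivalent to $\mu$.
\end{La}
\begin{proof}
For $\D=(a,b)$, let $S^\D$ be the Schur complement of $S$ with respect to the chain $P_x$. Let $f^\D$ be the restriction of $1-SS_a^{-1}P_a1$ to $\D$. Block elimination gives $\mu(\D)=((S^\D)^{-1}f^\D,f^\D)$. The pairs $(S^{\D_\pm},f^{\D_\pm})$ are obtained from $(S^\D,f^\D)$ by one more elimination.

We show by induction that, for some numbers $\gamma_\D>0$,
\[
S^\D e_\D=\theta_\D e_\D,\qquad S^\D h_{\D'}=w_{\D'}h_{\D'}\ \ (\D'\subseteq\D),\qquad f^\D=\gamma_\D e_\D .
\]
This is true for $\D=(0,1)$. Assume it for $\D$, and omit the index $\D$ in $\theta,w,\gamma$. The Haar functions supported in $\D_-$ or $\D_+$ are eigenvectors of $S^\D$ orthogonal to $f^\D$, so the elimination does not affect them. In the basis $e_{\D_-},e_{\D_+}$ of the remaining plane, $S^\D$ and $f^\D$ equal
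\[
\frac12\begin{bmatrix}\theta+w&\theta-w\\\theta-w&\theta+w\end{bmatrix}
\quad\text{and}\quad\frac\gamma{\sqrt2}\begin{bmatrix}1\\1\end{bmatrix}.
\]
The upper left entry of this matrix and its Schur complement are the numbers $\theta_{\D_-}$ and $\theta_{\D_+}$ from \eqref{theta}. We also find $\gamma_{\D_-}=\gamma/\sqrt2$ and $\gamma_{\D_+}=\sqrt2\,w\gamma/(\theta+w)$. This completes the induction. Since $\mu(\D)=\gamma_\D^2/\theta_\D$, we get \eqref{split}.

Let $\mathcal L_k$ be the space of functions constant on the dyadic intervals of length $2^{-k}$. It reduces $S$, and it reduces $P_x$ and $Q_x$ when $2^kx$ is an integer. It therefore contains the $2^k$ nonzero orthogonal vectors $Q_\D S^{-1/2}1$ with $|\D|=2^{-k}$, and these vectors span it. Hence $S^{-1/2}1$ is a cyclic vector for $dQ_x$, which proves the last assertion.
\end{proof}

\begin{Tm}\label{haar}
Let $S$ be given by \eqref{S}, where $w_\D=w_k$ for $|\D|=2^{-k}$. Then $S$ admits factorisation \eqref{fac} if and only if
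\begin{equation}\label{kak}
\sum_{k\ge0}(w_{k+1}-w_k)^2<\infty .
\end{equation}
If \eqref{kak} fails, then $\mu$ is singular. In that case, $S^{1/2}\oplus I$ maps the chain of subspaces $L_2^2(0,x)$, of multiplicity two, onto a chain of multiplicity one.
\end{Tm}
\begin{proof}
For $x\in\D$ with $|\D|=2^{-k}$, put
\[
\rho_k(x)=\frac{\mu(\D)}{|\D|},\qquad d_k(x)=\theta_\D-w_k,\qquad
\epsilon_k(x)=\frac{\theta_\D-w_k}{\theta_\D+w_k}.
\]
By \eqref{split}, $\rho_{k+1}=(1\pm\epsilon_k)\rho_k$ on $\D_\mp$. By \eqref{theta}, the numbers $\theta_\D$ are bounded and bounded away from zero. Formula \eqref{theta} also gives
\[
d_{k+1}-q_kd_k=w_k-w_{k+1},\qquad q_k=\frac12\quad\text{or}\quad q_k=\frac{w_k}{\theta_\D+w_k}.
\]
Here $\sup q_k<1$ and $\sup|\epsilon_k|<1$. It follows that the sums $\sum_{i<k}\epsilon_i(x)^2$ are uniformly bounded if \eqref{kak} holds, and tend to infinity uniformly in $x$ otherwise. Recall also that $\rho_k\to d\mu/dx$ almost everywhere.

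Let \eqref{kak} hold. With respect to the Lebesgue measure, the sequences
\[
\rho_k^2\prod_{i<k}(1+\epsilon_i^2)^{-1}\qquad\text{and}\qquad\rho_k^{-1}\prod_{i<k}(1-\epsilon_i^2)
\]
are dyadic martingales. So $\int\rho_k^2\,dx$ and $\int\rho_k^{-1}dx$ are bounded, and $\mu$ is equivalent to the Lebesgue measure. By Lemmas \ref{crit} and \ref{tree}, $S$ is factorisable.

Let \eqref{kak} fail. Since $\frac12(\sqrt{1+\epsilon}+\sqrt{1-\epsilon})\le\E^{-\epsilon^2/8}$, the sequence
\[
\sqrt{\rho_k}\,\exp\Big(\frac18\sum_{i<k}\epsilon_i^2\Big)
\]
is a supermartingale. Hence $\int\sqrt{\rho_k}\,dx\to0$, and $d\mu/dx=0$ by Fatou's lemma. Thus $\mu$ is singular and $S$ is not factorisable. The chain of $S\oplus I$ is the direct sum of two chains of multiplicity one with mutually singular measures, and so it has multiplicity one.
\end{proof}

\begin{Ee}\label{ex}
The operator \eqref{S} with $w_*=1$ and $w_k=2+(-1)^k$ is not factorisable. The same holds for $w_*=1$ and $w_k=1+\varepsilon(-1)^k/\sqrt{k+1}$, where $0<\varepsilon<1$. In the second case, $S-I$ is compact and has norm $\varepsilon$.
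\end{Ee}

{\bf 2.} We now show that the two assumptions of Theorem \ref{main}, on the rank and on $A$, are essential. For an increasing function $M$ on $[0,1]$, put
\[
A_M=\int_0^x\big(M(t)-M(x)\big)\cdot\,dt .
\]
This Volterra operator corresponds to the string with mass distribution $M$. We have $\rank(A_M-A_M^*)\le2$, and $A_M=\cla^2$ for $M(x)=x$.

\begin{Tm}\label{sharp}
{\rm(a)} For every $N>0$ there is a non-factorisable operator $S\gg0$ such that
\[
s_k\big(\cla^nS-S(\cla^*)^n\big)=O(k^{-N})\qquad\text{for each }n\ge1 .
\]
{\rm(b)} There are a bounded strictly increasing function $M$ and a non-factorisable operator $S\gg0$ such that $\rank(A_MS-SA_M^*)\le2$.
\end{Tm}
\begin{proof}
(a) Fix $t>3$, and put $\eta=2/(1+t)$ and $w_*=1$. We define the numbers $w_\D$ in \eqref{S}, and a family of \emph{active} intervals, by descending the dyadic tree. The interval $(0,1)$ is active.

For an active $\D$, put $w_\D=t\theta_\D$ if $\theta_\D\le1$, and $w_\D=\theta_\D/t$ otherwise. By \eqref{split}, one half of $\D$ carries the fraction $\eta/2$ of $\mu(\D)$. We call the step to this half \emph{light}. An interval of length $2^{-k}$ is declared active if its parent is active and at most $\eta k$ of the $k$ steps leading to it are light. For inactive $\D$, put $w_\D=\theta_\D$. By \eqref{theta}, all $\theta_\D$ and $w_\D$ lie in $[1/t,t]$.

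The number of active intervals of length $2^{-k}$ is at most
\[
\sum_{i\le\eta k}\binom ki\le2^{\delta k},\qquad\delta=-\eta\log_2\eta-(1-\eta)\log_2(1-\eta)<1 .
\]
So the set of points which lie in active intervals of all lengths has Lebesgue measure zero. With respect to the probability measure $\mu$, the steps from active intervals are light independently with probability $\eta/2$. The number of light steps minus $\eta k$ is then a random walk with negative drift, and it stays nonpositive forever with positive probability. Hence the above set has positive $\mu$-measure, and $S$ is not factorisable.

Partition $(0,1)$ into the active intervals of length $2^{-k}$ and the maximal inactive intervals of length at least $2^{-k}$. There are $O(2^{\delta k})$ of them. Let $f=\sum f_\D$, where $f_\D$ is supported in the interval $\D$ of this partition and has zero mean. Then $Sf_\D$ has the same two properties, and
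\[
\big((\clv S+S\clv^*)f,f\big)=2\sum\Re(\clv Sf_\D,f_\D).
\]
For inactive $\D$ we have $Sf_\D=\theta_\D f_\D$, and the corresponding term vanishes. Thus the modulus of the form is at most $2t\,2^{-k}\|f\|^2$ on a subspace of codimension $O(2^{\delta k})$. This gives $s_k(\cla S-S\cla^*)=O(k^{-1/\delta})$, and $\delta\to0$ as $t\to\infty$. For general $n$, use
\[
\cla^nS-S(\cla^*)^n=\sum_{i=0}^{n-1}\cla^i(\cla S-S\cla^*)(\cla^*)^{n-1-i}.
\]

(b) Let $dM$ have a mass $a_0>0$ at $x=1$ and masses $a_k>0$ at the odd multiples of $2^{-k}$ in $(0,1)$. Consider the operator
\[
Y_M=\int(\cdot,1_{(0,y)})1_{(0,y)}\,dM(y)\ge0 .
\]
Its kernel is $M(1)-M(\max\{x,t\})$. Hence $A_M-Y_M$ has rank one, and $\rank(A_MS-SA_M^*)\le2$ for every $S$ commuting with $Y_M$.

The masses $a_0,\dots,a_k$ contribute to $Y_M$ a nonnegative operator with range $\mathcal L_k$. The remaining part has norm at most $\sum_{i>k}2^ia_i$. Let $\mathcal E_k$ be the orthoprojector onto $\mathcal L_k$. Choose the $a_k$ successively, decreasing so fast that for each $k$ the spectrum of $Y_M$ has a gap after its $2^k$ largest eigenvalues, and the corresponding spectral projector $F_k$ satisfies $\|F_k-\mathcal E_k\|\le8^{-k}$. Then $F_k$ increases to $I$, and $\sum\|F_k-\mathcal E_k\|_1<\infty$.

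With the numbers $w_k$ from Example \ref{ex}, put
\[
S=F_0+\sum_{k\ge0}w_k(F_{k+1}-F_k),\qquad
\widetilde S=\mathcal E_0+\sum_{k\ge0}w_k(\mathcal E_{k+1}-\mathcal E_k).
\]
Then $S\gg0$ commutes with $Y_M$, the difference $S-\widetilde S$ is of trace class, and $\widetilde S$ is the non-factorisable operator of that example. Suppose that $S$ admits \eqref{fac}. Then $E\widetilde SE^*\gg0$ differs from $I$ by a trace class operator, and so it satisfies \eqref{H}. By Theorem \ref{general}, it is factorisable. Hence so is $\widetilde S$, which is a contradiction.
\end{proof}

\appendix
\section{Exponential growth and the trace norm}

The following estimate is of a classical type (cf.\ \cite{GK1,GK2}). We prove it in the form used for \eqref{low}.

\begin{La}\label{type}
Let $K$ be a quasinilpotent operator such that $X=K+K^*$ is of trace class, and put $N=X_-$. Then, for all $p\ge1$ and $\s>0$,
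\[
\prod_{k=1}^ps_k\big((I+\s K)^{-1}\big)\le(1+\s\|N\|)^p\,\E^{\s\tr N}.
\]
\end{La}
\begin{proof}
We have $(K+N)+(K+N)^*=|X|\ge N$. So for $\Re\s>0$ the operator $R=(\s^{-1}I+K+N)^{-1}$ exists and satisfies $R+R^*\ge R^*NR$. It follows that
\[
G(\s)=I-N^{1/2}RN^{1/2}
\]
is a contraction. It is invertible, because $I-NR=(\s^{-1}I+K)R$ is invertible.

Thus $u(\s)=-\log|\det G(\s)|$ is a nonnegative harmonic function in the right half-plane. By the Poisson representation, $u(\s)/\s$ does not increase on the positive semi-axis. Its limit at zero is $\tr N$, since $G(\s)=I-\s N+O(\s^2)$ in the trace norm. Hence, for $\s>0$,
\[
\prod_{k\ge1}s_k(G^{-1})=|\det G^{-1}|\le\E^{\s\tr N},
\]
and every factor of this product is at least $1$. Finally, $\|R\|\le\s$ and
\[
(I+\s K)^{-1}=\s^{-1}R+\s^{-1}RN^{1/2}G^{-1}N^{1/2}R .
\]
Therefore $s_k\big((I+\s K)^{-1}\big)\le(1+\s\|N\|)\,s_k(G^{-1})$, and the lemma follows.
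\end{proof}

\begin{thebibliography}{99}

\bibitem{And} N.T. Andersen, Compact perturbations of reflexive algebras. {\it J. Funct. Anal.} {\bf 38} (1980), 366--400.

\bibitem{B1} R.V. Bessonov, Sampling measures, Muckenhoupt Hamiltonians, and triangular factorization. {\it Int. Math. Res. Not.} (2018), no. 12, 3744--3768.

\bibitem{B2} R.V. Bessonov, Wiener--Hopf operators admit triangular factorization. {\it J. Operator Theory} {\bf 82} (2019), 237--249.

\bibitem{BD} R.V. Bessonov and S.A. Denisov, A spectral Szeg\H{o} theorem on the real line. {\it Adv. Math.} {\bf 359} (2020), Art. 106851.

\bibitem{Dav} K.R. Davidson, {\it Nest algebras.} Longman, Harlow, 1988.

\bibitem{GK1} I.C. Gohberg and M.G. Krein, {\it Introduction to the theory of linear nonselfadjoint operators.} Amer. Math. Soc., Providence, RI, 1969.

\bibitem{GK2} I.C. Gohberg and M.G. Krein, {\it Theory and applications of Volterra operators in Hilbert space.} Amer. Math. Soc., Providence, RI, 1970.

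\bibitem{Kak} S. Kakutani, On equivalence of infinite product measures. {\it Ann. of Math. (2)} {\bf 49} (1948), 214--224.

\bibitem{Lar} D.R. Larson, Nest algebras and similarity transformations. {\it Ann. of Math. (2)} {\bf 121} (1985), 409--427.

\bibitem{ALS21} A.L. Sakhnovich, Generalised canonical systems related to matrix string equations: corresponding structured operators and high-energy asymptotics of the Weyl functions. ArXiv preprint, March 2021.

\bibitem{ALSinv} A.L. Sakhnovich, On the solution of the inverse problem for a class of canonical systems corresponding to matrix string equations. ArXiv:2104.07612.

\bibitem{SaSaR} A.L. Sakhnovich, L.A. Sakhnovich, and I.Ya. Roitberg, {\it Inverse problems and nonlinear evolution equations. Solutions, Darboux matrices and Weyl--Titchmarsh functions.} De Gruyter, Berlin, 2013.

\bibitem{SaL2} L.A. Sakhnovich, {\it Spectral theory of canonical differential systems. Method of operator identities.} Birkh\"auser, Basel, 1999.

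\bibitem{SaL12} L.A. Sakhnovich, Effective construction of a class of positive operators in Hilbert space, which do not admit triangular factorization. {\it J. Funct. Anal.} {\bf 263} (2012), 803--817.

\bibitem{Sim} B. Simon, {\it Trace ideals and their applications.} Second edition. Amer. Math. Soc., Providence, RI, 2005.

\end{thebibliography}
\end{document}
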